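\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof of Rains's transformations of\\
elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Rains's $BC_n\leftrightarrow BC_m$ and
$A_n\leftrightarrow A_m$ transformations, in full generality.  Integrating
the residue theorem for an explicit elliptic function against the product
of the two integrands gives a first-order $q$-difference equation for the
ratio of the two sides.  This forces the ratio to be constant, and a limit
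shows that the constant is $1$.  The proof uses no determinants, no Galois
theory, and no previously known case of the transformations.
\end{abstract}

\tableofcontents

\section{Introduction}

In 2003, Rains \cite[Theorems 3.1 and 4.1]{Rains} proved two
transformations, one of type $BC$ and one of type $A$, each of which
equates an $n$-dimensional elliptic hypergeometric integral with an
$m$-dimensional one.  For $m=0$ they are the evaluations conjectured by van
Diejen and Spiridonov \cite{vDS01} and by Spiridonov \cite{Sp03}, which
extend the elliptic beta integral \cite{Sp01}.  Dolan and Osborn \cite{DO}
later recognized the general case as the equality of superconformal indices
predicted by Seiberg duality.  See \cite{RW} for a survey and
\cite{KY18,KY26} for extensions.  These two transformations are the subject
of this paper; we do not treat the Type II theory developed in the later
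sections of \cite{Rains}.

Rains first proves a special case, in which both sides are determinants of
univariate integrals.  He then degenerates instances of that case, of
unbounded dimension, to reach a dense set of parameters.  For type $BC$,
Rains and Spiridonov \cite{RS} gave a second proof: both sides solve a
system of difference equations of order $\binom{m+n}{m}$, and difference
Galois theory shows that the solution is unique up to a constant.  The case
$m=0$ is much easier, since the order is then $1$.  As in Spiridonov's
short proofs \cite{Sp07}, one checks that the ratio of the two sides is
invariant under a shift of the parameters, deduces that it is constant, and
finds the constant from a residue.

We show that this easy argument works for every $m$.  Although the two
sides $I$ and $J$ separately satisfy equations of high order, their ratio
can be treated directly.  In type $BC$, its invariance under a shift
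$t\mapsto t^*$ is the bilinear relation
\[
I(t)J(t^*)-I(t^*)J(t)=0,
\]
whose left side is a single $(m+n)$-fold integral.  We write down an
elliptic function with poles attached to all $m+n$ integration variables,
and with two further poles.  The residues of the first kind integrate to
zero, and the other two give the two terms of the relation.  The whole
proof takes place in the region where both contours are unit tori, and
involves no integrals of higher rank than those in the statement.

This direct proof of the bilinear relation (Lemmas \ref{lem:BCshift} and
\ref{lem:Ashift}) appears to be new.  The other ingredients have
precedents, although we prove all of them.  The outline is that of
\cite{Sp07}, where an expansion in small $p$ also appears.  The reflection
that makes the unwanted residues integrate to zero is used in
\cite[\S6]{Rains} and \cite[\S4]{RS}.  The limits that fix the constant are
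those of \cite[\S\S3--4]{Rains}, and go back to the residue calculus of
\cite{vDS00}.  In type $A$ we also take from \cite[\S4]{Rains} the device
of inserting theta functions of the product of the variables.  Related
theta function identities in two sets of variables underlie the duality
transformations for series in \cite{KN,KMN}, and bilinear identities for
$q$-hypergeometric integrals were studied by Tarasov \cite{Tarasov}.

Section 2 treats type $BC$.  Section 3 treats type $A$, which needs two
elliptic functions instead of one.  The theorems are stated for the
meromorphic continuations of the integrals, and an appendix gives a short
proof that these exist.

\medskip
\noindent{\bf Notation}

For $0<|p|,|q|<1$, put $(x;p)=\prod_{k\ge0}(1-p^kx)$,
$\kappa=(p;p)(q;q)$, and
\[
\theta(x;p)=(x;p)(p/x;p),\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
\]
The latter is the elliptic gamma function \cite{Ru}.  We abbreviate
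$\theta(x;p)$ to $\theta(x)$.  Several arguments, or ambiguous signs, stand
for a product, so that $\Gamma(a,bz^{\pm1})=\Gamma(a)\Gamma(bz)\Gamma(b/z)$.
We use the following consequences of the definitions without comment:
\begin{gather*}
\theta(p/x)=\theta(x),\qquad \theta(px)=\theta(1/x)=-\theta(x)/x,\\
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x,pq/x)=1,\qquad
1/\Gamma(x^{\pm1})=\theta(x)\,\theta(1/x;q),\\
\theta(x)\sim(p;p)^2(1-x),\qquad 1/\Gamma(x)\sim\kappa(1-x)\qquad(x\to1).
\end{gather*}

The unit circle is $\T$, and integrals over tori are taken with respect to
the invariant measure of mass $1$.  We write $\Res_af$ for $(p;p)^2$ times
the residue of $f(x)\,dx/x$ at $x=a$.  Thus $\Res_a1/\theta(a/x)=1$ and
$\Res_a1/\theta(x/a)=-1$.  If $f$ is \emph{elliptic}, that is, meromorphic
on $\C^*$ with $f(px)=f(x)$, then its residues in $|p|<|x|\le1$ sum to
zero.

Finally, $S_r$ multiplies the $r$th entry of a vector by $q$, and
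\[
x'=\sqrt{pq}/x,\qquad \tilde x=(qx)'=\sqrt{p/q}\,/x,
\]
with the prime acting entrywise on vectors.  Note that
$\theta(cx)=\theta(c'\tilde x)$.

\section{The transformation of type $BC$}

Let $m,n\ge0$ and $L=2m+2n+4$.  For $t\in(\C^*)^L$ put
\[
\Delta_n(z;t)=\frac{\kappa^n}{2^nn!}
\prod_{1\le i<j\le n}\frac1{\Gamma(z_i^{\pm1}z_j^{\pm1})}
\prod_{1\le i\le n}
\frac{\prod_{1\le r\le L}\Gamma(t_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}.
\]
Define $I^{(m)}_{BC_n}(t)=\int_{\T^n}\Delta_n(z;t)$ when all $|t_r|<1$, and
by meromorphic continuation otherwise.  For $n=0$ the integral is $1$.

\begin{thm}[Rains]\label{thm:BC}
On the manifold $\prod_rt_r=(pq)^{m+1}$, $0<|p|,|q|<1$, there is an
equality of meromorphic functions
\begin{equation}\label{eq:BC}
I^{(m)}_{BC_n}(t)=G(t)\,I^{(n)}_{BC_m}(t'),\qquad
G(t)=\prod_{1\le r<s\le L}\Gamma(t_rt_s).
\end{equation}
\end{thm}

\begin{rem}
The choice of $\sqrt{pq}$ does not matter, since
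$\Delta_m(-z;-t)=\Delta_m(z;t)$.
\end{rem}

The evaluation conjectured in \cite{vDS01} is the case $m=0$.

\begin{cor}
If $t_1\cdots t_{2n+4}=pq$, then
$I^{(0)}_{BC_n}(t)=\prod_{r<s}\Gamma(t_rt_s)$.
\end{cor}

Until the last step of the proof, we assume that
\begin{equation}\label{eq:pq}
1/3\le q\le1/2,\qquad 0<p<q,
\end{equation}
and work on the connected manifold
\[
D_{mn}=\Bigl\{t:\ \prod_rt_r=(pq)^{m+1},\quad
\sqrt{pq}<|t_r|<1\text{ for all }r\Bigr\}.
\]
The map $t\mapsto t'$ takes $D_{mn}$ onto $D_{nm}$, so both integrals in
\eqref{eq:BC} are over unit tori.  Denote the left and right sides of
\eqref{eq:BC} by $I=I_{mn}$ and $J=J_{mn}$.  Both are holomorphic on
$D_{mn}$ and symmetric in the $t_r$.  We show in turn that $I/J$ is
invariant under shifts, that it is constant, and that the constant does not
depend on $n$.

\begin{lem}\label{lem:BCshift}
If $S_1a$ and $S_2a$ lie in $D_{mn}$, then
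\[
I(S_1a)\,J(S_2a)=I(S_2a)\,J(S_1a).
\]
\end{lem}

\begin{proof}
We may assume $a_1\ne a_2$.  Put $b=(S_1S_2a)'$, so that
\[
b=(\tilde a_1,\tilde a_2,a_3',a_4',\dots),\qquad
S_2b=(S_1a)',\qquad S_1b=(S_2a)'.
\]
All $a_r$ and $b_r$ have modulus less than $1$.  For $z\in\T^n$ and
$y\in\T^m$, let
\begin{gather*}
W=\Delta_n(z;S_1S_2a)\,\Delta_m(y;S_1S_2b),\\
\phi(x)=\frac{\prod_{r\ge3}\theta(a_rx)}
{x\,\theta(a_1/x,a_2/x)\,\prod_{i=1}^n\theta(xz_i^{\pm1})\,
\prod_{j=1}^m\theta(\tilde xy_j^{\pm1})}.
\end{gather*}
Since $\phi(px)/\phi(x)=(pq)^{m+1}/(q\prod_ra_r)=1$, the function $\phi$ is
elliptic.  Its poles in $p<|x|\le1$ are the points $x=z_i^{\pm1}$ on the
unit circle, the points $\tilde x=y_j^{\pm1}$ on the circle
$|x|=\sqrt{p/q}$, and the points $a_1,a_2$ between these circles.  They are
simple for almost all $(z,y)$.  We multiply the identity $\sum\Res\phi=0$
by $W$ and integrate over $\T^n\times\T^m$.

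\emph{The poles $x=z_i^{\pm1}$.}  By the symmetry of $W$, it is enough to
consider $x=z_1$.  Let $W_0$ be the product of the factors of $W$ that do
not involve $z_1$.  Then $W\Res_{z_1}\phi=-W_0\,g(z_1)$, where
\[
g(w)=\frac{\theta(w^{-2};q)}{w}\cdot
\frac{\prod_{r=1}^L\Gamma(qa_rw,a_r/w)\,\prod_{i\ge2}\theta(z_i^{\pm1}/w;q)}
{\prod_j\theta(\sqrt{pq}\,wy_j^{\pm1})}.
\]
The reflection $w\mapsto1/(qw)$ changes the sign of the first fraction and
preserves each of the three products.  Hence the means of $g$ over $|w|=1$
and over $|w|=1/q$ are opposite.  But they are also equal, because $g$ is
holomorphic on $1\le|w|\le1/q$: there the arguments of the gamma functions
have modulus less than $1$, and $p<|\sqrt{pq}\,w|<1$.  So these poles
contribute zero.

\emph{The poles $\tilde x=y_j^{\pm1}$.}  With $\gamma=a_1a_2\sqrt{q/p}$, we
have
\begin{equation}\label{eq:dual}
\begin{gathered}
\theta(a_rx)=\theta(b_r\tilde x)\qquad(r\ge3),\\
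x\,\theta(a_1/x,a_2/x)=\gamma\,\tilde x\,\theta(b_1/\tilde x,b_2/\tilde x).
\end{gathered}
\end{equation}
The exchange $(n,z,a,x)\leftrightarrow(m,y,b,\tilde x)$ therefore preserves
$W$ and multiplies $\phi(x)\,dx/x$ by a constant.  By the previous case,
these poles also contribute zero.

\emph{The poles $a_1$ and $a_2$.}  Here
\[
W\Res_{a_1}\phi=
\frac{\prod_{r\ge3}\theta(a_1a_r)}{a_1\theta(a_2/a_1)}\,
\Delta_n(z;S_2a)\,\Delta_m(y;S_2b).
\]
Since $G(S_1a)=G(a)\prod_{r\ge2}\theta(a_1a_r)$, this integrates to
\[
\frac{I(S_2a)\,J(S_1a)}{a_1\theta(a_2/a_1)\,\theta(a_1a_2)\,G(a)}.
\]
The contribution of $a_2$ is obtained by interchanging the indices $1$ and
$2$, which changes the sign of the denominator.  The two contributions sum
to zero, and this is the assertion.
\end{proof}

\begin{lem}\label{lem:BCconst}
If $p$ is small enough in terms of $m$ and $n$, there is a unique constant
$C_{mn}=C_{mn}(p,q)$ such that $I=C_{mn}J$ on $D_{mn}$.
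\end{lem}

\begin{proof}
Write $t_r=(pq)^{(m+1)/L}\xi_r$, where $1/4\le|\xi_r|\le2$ for $r<L$ and
$\xi_L=1/(\xi_1\cdots\xi_{L-1})$.  Let $p\to0$.  Since $0<(m+1)/L<1/2$, all
$t_r$ and $t_r'$ tend to $0$.  So $t\in D_{mn}$ eventually, and every gamma
function in \eqref{eq:BC} that involves the parameters $t$ tends to $1$.
Also $\kappa\to(q;q)$, and $1/\Gamma(x^{\pm1})\to|(x;q)|^2$ for $x\in\T$.
Thus $I$ and $J$ converge, uniformly in $\xi$ and $q$, to positive
continuous functions of $q$ alone.

For small $p$, the ratio $I/J$ is therefore holomorphic on this product of
annuli.  By Lemma \ref{lem:BCshift}, applied to the indices $r$ and $L$, it
is unchanged when $\xi_r\in\T$ is replaced by $q\xi_r$.  Its Laurent series
in each $\xi_r$ thus reduces to the constant term.  The resulting identity
$I=C_{mn}J$ extends to $D_{mn}$ by connectedness.
\end{proof}

\begin{lem}\label{lem:BClimit}
Let $n\ge1$, $v\in D_{m,n-1}$, $\omega=\sqrt{-1}$, and
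$P=\prod_r\Gamma(v_r\omega^{\pm1})\ne0$.  As $t\in D_{mn}$ tends to the
boundary point $(\omega,1/\omega,v)$,
\[
\frac{I_{mn}(t)}{\Gamma(t_1t_2)}\to P\,I_{m,n-1}(v),\qquad
\frac{J_{mn}(t)}{\Gamma(t_1t_2)}\to P\,J_{m,n-1}(v).
\]
\end{lem}

\begin{proof}
In $J$, we have $G(t)/\Gamma(t_1t_2)\to PG(v)$, and the parameters $t_1'$,
$t_2'$ cancel from the integrand because $t_1't_2'\to pq$.

In $I$, shrink every circle to a fixed radius $\rho$, where
$\max(q,|v_1|,|v_2|,\dots)<\rho<1$.  The cross terms have no poles, so each
variable passes only the poles $t_1$ and $t_2$.  The residue at $t_1$ of the
form $\prod_r\Gamma(t_rz^{\pm1})\,\Gamma(z^{\pm2})^{-1}\,dz/z$ is
\[
\frac{\Gamma(t_1t_2,t_2/t_1)}{\kappa\,\Gamma(t_1^{-2})}
\prod_{r\ge3}\Gamma(t_rt_1^{\pm1})\sim\frac P\kappa\,\Gamma(t_1t_2),
\]
and the residue at $t_2$ has the same asymptotics.

The term with no residues stays bounded.  A term with two variables at the
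same pole vanishes, because of their cross term.  A term with one variable
at each pole stays bounded, because their cross term is
$O((1-t_1t_2)^2)$.  Since $\Gamma(t_1t_2)\to\infty$, only the $2n$ terms
with exactly one residue survive.  If that residue is at $t_1$, the factors
linking any other variable $z$ to $t_1$ and $t_2$ are
\[
\Gamma(t_1z^{\pm1},t_2z^{\pm1})/\Gamma(t_1^{\pm1}z^{\pm1})\to1,
\]
and similarly for $t_2$.  In the limit we can return the contours to $\T$,
and each of the $2n$ terms contributes $P\,I_{m,n-1}(v)/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
Take $p$ so small that Lemma \ref{lem:BCconst} applies to all pairs with
sum at most $m+n$.  Lemma \ref{lem:BClimit} gives $C_{mn}=C_{m,n-1}$ for
$n\ge1$.  Since $G(t)G(t')=1$, we also have $C_{mn}C_{nm}=1$.  Finally
$C_{00}=1$, because the six factors of $G(t)$ cancel in pairs when
$t_1t_2t_3t_4=pq$.  Hence
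\[
C_{mn}=C_{m0}=1/C_{0m}=1/C_{00}=1.
\]
So \eqref{eq:BC} holds on $D_{mn}$ for all $(p,q)$ in a real rectangle.
The identity theorem, in the coordinates $t_1,\dots,t_{L-1},p,q$, gives it
everywhere.
\end{proof}

\section{The transformation of type $A$}

In this section we count variables rather than ranks, so the root systems
are $A_{n-1}$ and $A_{m-1}$ with $m,n\ge1$.  We reuse the letters $\Delta$,
$G$, $D$, $I$, $J$, $C$ for the type $A$ objects.  Let $N=m+n$, and for
$t,u\in(\C^*)^N$ put
\[
\Delta_n(z;t,u)=\frac{\kappa^{n-1}}{n!}\,
\frac{\prod_{1\le i\le n}\prod_{1\le r\le N}\Gamma(t_rz_i,u_r/z_i)}
{\prod_{1\le i<j\le n}\Gamma(z_i/z_j,z_j/z_i)}.
\]
If $|u_r|<|Z|^{1/n}<1/|t_r|$ for all $r$, let $I^{(m-1)}_{A_{n-1}}(Z|t;u)$
be the integral of $\Delta_n$ over the torus $z_1\cdots z_n=Z$,
$|z_i|=|Z|^{1/n}$.  Elsewhere it is defined by meromorphic continuation.

\begin{thm}[Rains]\label{thm:A}
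On the manifold $\prod_rt_r=\tau^m$, $\prod_ru_r=\mu^m$, $\tau\mu=pq$, with
$Z\in\C^*$ and $0<|p|,|q|<1$, there is an equality of meromorphic functions
\begin{equation}\label{eq:A}
I^{(m-1)}_{A_{n-1}}(Z|t;u)=G(t,u)\,
I^{(n-1)}_{A_{m-1}}\Bigl(Z\Bigm|\frac\tau{t_1},\dots,\frac\tau{t_N};
\frac\mu{u_1},\dots,\frac\mu{u_N}\Bigr),
\end{equation}
where $G(t,u)=\prod_{1\le r,s\le N}\Gamma(t_ru_s)$.
\end{thm}

For $m=1$ and $Z=1$ this is the evaluation conjectured in \cite{Sp03}.

\begin{cor}
If $\tau=t_1\cdots t_{n+1}$, $\mu=u_1\cdots u_{n+1}$ and $\tau\mu=pq$, then
\[
I^{(0)}_{A_{n-1}}(1|t;u)=\prod_{r,s}\Gamma(t_ru_s)\,
\prod_r\Gamma(\tau/t_r,\mu/u_r).
\]
\end{cor}

Again assume \eqref{eq:pq}, take $\tau=\mu=\sqrt{pq}$, and let
\[
D_{mn}=\Bigl\{(t,u):\ \prod_rt_r=\prod_ru_r=(pq)^{m/2},\quad
\sqrt{pq}<|t_r|,|u_r|<1\Bigr\}.
\]
In order to move one variable at a time, we integrate over $Z$ as well.
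The function $e(Z)=\theta(\sqrt q\,Z;q)$ is positive on $\T$ and satisfies
\[
e(1/Z)=e(Z),\qquad e(qZ)=-e(Z)/(\sqrt q\,Z).
\]
Writing $Z=z_1\cdots z_n$ and $Y=y_1\cdots y_m$, we define for
$\sigma\in\C^*$
\begin{align*}
I(t,u;\sigma)&=\int_{\T^n}\theta(\sigma Z)\,e(Z)\,\Delta_n(z;t,u),\\
J(t,u;\sigma)&=G(t,u)\int_{\T^m}\theta(\sigma Y)\,e(Y)\,\Delta_m(y;t',u').
\end{align*}
We prove that $I=J$ by the same three steps as before.

\begin{lem}\label{lem:Ashift}
If $(S_1a,u)$ and $(S_2a,u)$ lie in $D_{mn}$, then
\[
I(S_1a,u;\sigma a_2)\,J(S_2a,u;\sigma a_1)
=I(S_2a,u;\sigma a_1)\,J(S_1a,u;\sigma a_2).
\]
\end{lem}

\begin{proof}
Assume $a_1\ne a_2$, and again let $b=(S_1S_2a)'$ and
$\gamma=a_1a_2\sqrt{q/p}$.  Put
\begin{align*}
W&=e(Z)\,e(Y)\,\Delta_n(z;S_1S_2a,u)\,\Delta_m(y;S_1S_2b,u'),\\
\phi(x)&=\frac{\theta(\sigma xZ,\gamma\sigma\tilde xY)\,\prod_r\theta(u_rx)}
{\sigma x\,\theta(a_1/x,a_2/x)\,\prod_i\theta(xz_i)\,
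\prod_j\theta(\tilde xy_j)},\\
\psi(x)&=\frac{\sqrt q\;\theta\bigl(x/(\sigma Z),\,
\tilde x/(\gamma\sigma Y)\bigr)\,\prod_{r\ge3}\theta(a_rx)}
{\prod_i\theta(x/z_i)\,\prod_j\theta(\tilde x/y_j)}.
\end{align*}
Both $\phi$ and $\psi$ are elliptic, since
\[
\frac{\phi(px)}{\phi(x)}=\frac{(pq)^{m/2}}{\prod_ru_r}=1,\qquad
\frac{\psi(px)}{\psi(x)}=\frac{(pq)^{m/2}}{q\prod_ra_r}=1.
\]
In $p<|x|\le1$, the poles of $\phi$ are $x=1/z_i$, $\tilde x=1/y_j$ and
$x=a_1,a_2$, while those of $\psi$ are $x=z_i$ and $\tilde x=y_j$.  We
multiply the identity $\sum\Res\phi-\sum\Res\psi=0$ by $W$ and integrate
over $\T^n\times\T^m$.

Let $Z_0=z_2\cdots z_n$, let $W_0$ be the product of the factors of $W$
that do not involve $z_1$, and put $K=-W_0\,\theta(\sigma Z_0)/\sigma$.
Then
\[
W\Res_{1/z_1}\phi=K\,g(z_1),\qquad W\Res_{z_1}\psi=K\,g(qz_1),
\]
where
\[
g(w)=w\,e(wZ_0)\,\theta(\sigma a_1a_2wY)\,
\frac{\prod_r\Gamma(a_rw,qu_r/w)\,\prod_{i\ge2}\theta(w/z_i;q)}
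{\prod_j\theta(\sqrt{p/q}\,wy_j)}.
\]
For the second formula, use $qw\,e(qwZ_0)=-\sqrt q\,e(wZ_0)/Z_0$, together
with $\theta(qw/z_i;q)=\theta(z_i/w;q)$ and
$\theta(\tilde w/c)=\theta(\sqrt{pq}\,cw)$.  The function $g$ is holomorphic
on $q\le|w|\le1$, so these two residues have the same integral and cancel.
The same holds for each $z_i$.  It also holds for each $y_j$, because by
\eqref{eq:dual} the exchange
\[
(n,z,a,u,\sigma,x)\leftrightarrow(m,y,b,u',\gamma\sigma,\tilde x)
\]
preserves $W$, $\phi$ and $\psi$.

Only the poles $a_1$ and $a_2$ remain.  Since $\gamma\tilde a_1=a_2$ and
$G(S_1a,u)=G(a,u)\prod_r\theta(a_1u_r)$, we have
\[
\int W\Res_{a_1}\phi=
\frac{I(S_2a,u;\sigma a_1)\,J(S_1a,u;\sigma a_2)}
{\sigma a_1\theta(a_2/a_1)\,G(a,u)}.
\]
Interchanging the indices $1$ and $2$ gives the contribution of $a_2$ and
changes the sign of the denominator.  The lemma follows.
\end{proof}

\begin{lem}\label{lem:Aconst}
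If $p$ is small enough in terms of $m$ and $n$, there is a unique constant
$C_{mn}=C_{mn}(p,q)$ such that $I=C_{mn}J$ on $D_{mn}\times\C^*$.
\end{lem}

\begin{proof}
Write $t_r=(pq)^{m/(2N)}\xi_r$, $u_r=(pq)^{m/(2N)}\zeta_r$ and
$\sigma=\sqrt p\,\eta$.  Here $1/4\le|\xi_r|,|\zeta_r|\le2$ for $r<N$, the
last entries are fixed by $\prod_r\xi_r=\prod_r\zeta_r=1$, and
$4^{-N}\le|\eta|\le4^N$.  As $p\to0$, the factors $\theta(\sigma Z)$ and
$\theta(\sigma Y)$ tend to $1$, so $I$ and $J$ have positive uniform limits
as in Lemma \ref{lem:BCconst}.  For small $p$, the ratio $I/J$ is therefore
holomorphic on this set.  Expand it as $\sum_{k\in\Z}R_k(\xi,\zeta)\eta^k$.

By Lemma \ref{lem:Ashift} for the indices $r$ and $N$, replacing
$\xi_r\in\T$ by $q\xi_r$ multiplies $R_k$ by
$(q\xi_r/\xi_N)^k=\lambda^k\xi_r^{2k}$, where $\lambda\ne0$ does not depend
on $\xi_r$.  The Laurent coefficients $c_j$ of $R_k$ in $\xi_r$ thus satisfy
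\[
c_j=q^{-j}\lambda^kc_{j-2k}.
\]
They are bounded, since $R_k$ is continuous on $|\xi_r|=1$.  If $k>0$, a
nonzero coefficient would make them unbounded as $j\to+\infty$, so $R_k=0$.
If $k=0$, the recurrence says that $R_0$ is independent of $\xi_r$.

Inverting all the integration variables shows that
$R_k(\xi,\zeta)=R_{-k}(\zeta,\xi)$.  Hence $R_k=0$ for $k<0$ as well, and
$R_0$ is also independent of $\zeta$.  So $I/J$ is constant, and the
identity extends by connectedness.
\end{proof}

\begin{lem}\label{lem:Alimit}
Let $n\ge2$, $(v,w)\in D_{m,n-1}$, and $P=\prod_r\Gamma(v_r,w_r)\ne0$.  As
$t\to(1,v)$ and $u\to(1,w)$ with $(t,u)\in D_{mn}$,
\[
\frac{I(t,u;\sigma)}{\Gamma(t_1u_1)}\to P\,I(v,w;\sigma),\qquad
\frac{J(t,u;\sigma)}{\Gamma(t_1u_1)}\to P\,J(v,w;\sigma),
\]
where the functions on the right belong to the pair $(m,n-1)$.
\end{lem}

\begin{proof}
In $J$, we have $G(t,u)/\Gamma(t_1u_1)\to PG(v,w)$ and
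$\Gamma(t_1'y_j,u_1'/y_j)\to1$.  In $I$, shrink every circle to a fixed
radius $\rho<1$ greater than $q$ and all $|w_r|$.  Each variable passes only
the pole $u_1$, where $\prod_r\Gamma(t_rz,u_r/z)\,dz/z$ has residue
\[
\kappa^{-1}\,\Gamma(t_1u_1)\prod_{r\ge2}\Gamma(t_ru_1,u_r/u_1)
\sim\frac P\kappa\,\Gamma(t_1u_1).
\]
The term with no residues stays bounded, and terms with two or more vanish
because of the cross terms.  In each of the $n$ remaining terms, the
factors linking any other variable $z$ to $t_1$ and $u_1$ are
$\Gamma(t_1z,u_1/z)/\Gamma(z/u_1,u_1/z)\to1$, and $Z$ tends to the product
of the other variables.  Each such term thus contributes
$P\,I(v,w;\sigma)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $p$ so small that Lemma \ref{lem:Aconst} applies to all pairs with sum
at most $N$.  Then $C_{mn}=C_{m,n-1}$ for $n\ge2$, and $C_{mn}C_{nm}=1$
because $G(t,u)G(t',u')=1$.  For $m=n=1$ we have $t'=(t_2,t_1)$,
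$u'=(u_2,u_1)$ and $G(t,u)=1$, so $C_{11}=1$.  Hence
$C_{mn}=C_{m1}=1/C_{1m}=1$, and $I=J$ for all $\sigma$.

Every Laurent coefficient of $\theta$ is nonzero, as follows from
$\theta(px)=-\theta(x)/x$.  Comparing powers of $\sigma$ in $I=J$, we see
that the two sides of \eqref{eq:A}, multiplied by $e(Z)$, have the same
Fourier coefficients in $Z$.  This proves \eqref{eq:A} for $Z\in\T$,
$\tau=\sqrt{pq}$ and $(t,u)\in D_{mn}$.

For $c\in\T$, rotating the integration variables shows that both sides of
\eqref{eq:A} are invariant under
\[
(Z,t,u,\tau,\mu)\mapsto(c^{-mn}Z,\,c^mt,\,c^{-m}u,\,c^N\tau,\,c^{-N}\mu).
\]
So \eqref{eq:A} holds whenever $|Z|=1$, $|\tau|=\sqrt{pq}$,
$\sqrt{pq}<|t_r|,|u_r|<1$, and $(p,q)$ lies in a real rectangle.  The
identity theorem, in the coordinates $Z$, $\tau$, $t_1,\dots,t_{N-1}$,
$u_1,\dots,u_{N-1}$, $p$, $q$, gives it everywhere.
\end{proof}

\section{Appendix: Meromorphic continuation}

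The existence of the continuations is needed only to state the theorems
outside the region where the contours are tori.  It is proved in the
appendix of \cite{Rains}; we include a direct argument by partial
fractions.

\begin{prop}
Let $\nu_1,\dots,\nu_l\in\Z^d$ be nonzero, and let $H(z;c,p,q)$ be
holomorphic for $z\in(\C^*)^d$, $c\in(\C^*)^l$, $0<|p|,|q|<1$.  Then
\[
\int_{\T^d}H(z;c,p,q)\prod_{1\le k\le l}\Gamma(c_kz^{\nu_k})
\]
extends from the region $|c_k|<1$ to a meromorphic function on
$c\in(\C^*)^l$, $0<|p|,|q|<1$.
\end{prop}

\begin{proof}
Fix $R>1$.  It suffices to continue the integral to the region $\Omega$
where $|c_k|<R$ and $|p|,|q|<1-1/R$.  For each linearly independent subset
$B$ of $\{\nu_1,\dots,\nu_l\}$, choose a vector $\rho_B$ of positive radii
with $\rho_B^{\,\nu}=1/R$ for all $\nu\in B$.  Let $X$ be a compact product
of annuli containing $\T^d$ and all the tori $\rho_B\T^d$.  On
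$X\times\Omega$, the integrand is a holomorphic function divided by
finitely many factors $1-x_\alpha$, where the $x_\alpha$ are distinct
monomials of the form $p^iq^jc_kz^{\nu_k}$.

Suppose the exponents of $z$ in these factors are linearly dependent.  A
minimal integer relation among them gives an expression
$\delta=1-\prod_\alpha x_\alpha^{e_\alpha}$ that is independent of $z$.  It
is not identically zero: by minimality, either the factors involved have
distinct indices $k$, or there are just two, with the same $k$ and
different $(i,j)$.  As a Laurent polynomial in the $x_\alpha$, it vanishes
when all $x_\alpha=1$.  Hence $\delta=\sum_\alpha(1-x_\alpha)Q_\alpha$ for
some Laurent polynomials $Q_\alpha$.  Multiplying the integrand by
$1=\delta^{-1}\sum_\alpha(1-x_\alpha)Q_\alpha$ splits it into terms with
fewer factors in the denominator.

By repetition, the integral becomes a finite linear combination, with
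coefficients rational in $c,p,q$, of integrals in which the exponents in
the denominator form a linearly independent set $B$.  When all $|c_k|<1$,
the contour of such an integral can be moved to $\rho_B\T^d$ through the
tori $\rho_B^{\,s}\T^d$, $0\le s\le1$, without meeting a pole.  On the new
contour, its factors satisfy $|x_\alpha|<1$ throughout $\Omega$, so it is
holomorphic on $\Omega$.
\end{proof}

The integrals of type $BC$ have this form, with the $c_k$ specialized.  So
do those of type $A$ for $n\ge2$, after substituting
$z_n=Z/(z_1\cdots z_{n-1})$; here $Z$ is a ratio of two of the $c_k$.  In
each case the parameter manifold is connected and meets the region
$|c_k|<1$, where the integral is holomorphic.  It is therefore not
contained in the polar set, and the continuation restricts to a meromorphic
function on it.

\begin{thebibliography}{99}

\bibitem{vDS00}
J.~F. van Diejen and V.~P. Spiridonov.
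An elliptic Macdonald--Morris conjecture and multiple modular
hypergeometric sums.
{\em Math. Res. Lett.}, 7:729--746, 2000.

\bibitem{vDS01}
J.~F. van Diejen and V.~P. Spiridonov.
Elliptic Selberg integrals.
{\em Internat. Math. Res. Notices}, (20):1083--1110, 2001.

\bibitem{DO}
F.~A. Dolan and H.~Osborn.
Applications of the superconformal index for protected operators and
$q$-hypergeometric identities to $\mathcal N=1$ dual theories.
{\em Nuclear Phys. B}, 818:137--178, 2009.

\bibitem{KN}
Y.~Kajihara and M.~Noumi.
Multiple elliptic hypergeometric series: an approach from the Cauchy
determinant.
{\em Indag. Math.}, 14:395--421, 2003.

\bibitem{KY18}
A.~P. Kels and M.~Yamazaki.
Elliptic hypergeometric sum/integral transformations and supersymmetric
lens index.
{\em SIGMA}, 14:013, 2018. arXiv:1704.03159.

\bibitem{KY26}
A.~P. Kels and M.~Yamazaki.
Elliptic hypergeometric sum/integrals for orthogonal groups and Seiberg
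duality on the lens space.
arXiv:2611.13803.

\bibitem{KMN}
Y.~Komori, Y.~Masuda, and M.~Noumi.
Duality transformation formulas for multiple elliptic hypergeometric series
of type $BC$.
arXiv:1410.6921.

\bibitem{Rains}
E.~M. Rains.
Transformations of elliptic hypergeometric integrals.
{\em Ann. of Math. (2)}, 171:169--243, 2010. arXiv:math/0309252.

\bibitem{RS}
E.~M. Rains and V.~P. Spiridonov.
Determinants of elliptic hypergeometric integrals.
{\em Funct. Anal. Appl.}, 43:297--311, 2009. arXiv:0712.4253.

\bibitem{RW}
H.~Rosengren and S.~O. Warnaar.
Elliptic hypergeometric functions associated with root systems.
arXiv:1704.08406.

\bibitem{Ru}
S.~N.~M. Ruijsenaars.
First order analytic difference equations and integrable quantum systems.
{\em J. Math. Phys.}, 38:1069--1146, 1997.

\bibitem{Sp01}
V.~P. Spiridonov.
On the elliptic beta function.
{\em Uspekhi Mat. Nauk}, 56(1):181--182, 2001.

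\bibitem{Sp03}
V.~P. Spiridonov.
Theta hypergeometric integrals.
{\em Algebra i Analiz}, 15(6):161--215, 2003.

\bibitem{Sp07}
V.~P. Spiridonov.
Short proofs of the elliptic beta integrals.
{\em Ramanujan J.}, 13:265--283, 2007. arXiv:math/0408369.

\bibitem{Tarasov}
V.~Tarasov.
Bilinear identity for $q$-hypergeometric integrals.
arXiv:q-alg/9709001.

\end{thebibliography}

\end{document}
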